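\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathbf m}
\newcommand{\s}{\mathbf s}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}}
\DeclareMathOperator{\dist}{dist}

\title[General kernels and heterogeneous toughness]{Non-local approximation of fracture in linear elasticity with general kernels and heterogeneous toughness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
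We determine the $\Gamma$-limit of convolution type energies in linear elasticity when both the elastic density and the toughness are heterogeneous. The kernel is subject to no convexity, symmetry or continuity assumption. In every dimension the bulk and surface terms decouple, and the surface density is given by a geometric cell formula which sees only the support of the kernel. This requires a mild condition on the set where the kernel is positive, which cannot be removed. The main tool is a piecewise Korn--Poincar\'e inequality in $GSBD^p$, valid in every dimension and for every $p>1$. As an application we homogenise materials with random stiffness and random toughness.
\end{abstract}

\maketitle

\section{Introduction}

We study the behaviour, as $\e_k\to0$, of the energies
\begin{equation}\label{intro1}
\frac1{\e_k}\int_U f_k\Big(x,\e_kW_k(\cdot,e(u))*\rho_k(x)\Big)\dd x ,\qquad u\in W^{1,p}(U;\R^n).
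\end{equation}
Here $e(u)$ is the symmetrised gradient, $W_k$ has growth $p>1$, and $\rho_k=\e_k^{-n}\rho(\cdot/\e_k)$ for a kernel $\rho$ with compact support $S$. The slope $\alpha_k(x)$ of $f_k(x,\cdot)$ at the origin weighs the elastic energy, and its limit $\beta_k(x)$ at infinity plays the role of a toughness.

Such energies were introduced by Braides and Dal Maso \cite{BDM} for the Mumford--Shah functional, and were brought to linear elasticity in \cite{Negri,SS,FSS}. The most general result we know in that setting is due to Marziani and Solombrino \cite[Theorem 2.1]{MS}. They take $f_k(x,t)=f(t)$ and a bounded, lower semicontinuous kernel which is positive exactly on a convex symmetric set. They prove that a subsequence of \eqref{intro1} $\Gamma$-converges to
\begin{equation}\label{intro2}
\alpha\int_UW_0(x,e(u))\dd x+\beta\int_{J_u}2\max_{z\in S}|z\cdot\nu_u|\dd\Hn ,\qquad u\in GSBD^p(U),
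\end{equation}
where $W_0$ is the density of the $\Gamma$-limit of $\int W_k(x,e(u))\dd x$. Thus the stiffness may oscillate, but the toughness may not. For energies depending on the full gradient, varying $f_k$ were treated by Cortesani \cite{Cor}. Both \cite{FSS} and \cite{MS} note that his analysis has no counterpart in $GSBD$. The recent papers \cite{ADKT,BDSTV} concern a different family of approximations, built on finite differences: the first treats a homogeneous Griffith energy, and the second heterogeneous energies in $GSBV$.

Our main result, Theorem \ref{thm:main}, and its complements extend \cite[Theorem 2.1]{MS} as follows, for all $n\ge2$ and $p>1$.
\begin{itemize}[leftmargin=2em]
\item For every compactly supported kernel in $L^1$, and all $f_k(x,t)$ comparable with $t\wedge1$, a subsequence $\Gamma$-converges to a free-discontinuity functional on $GSBD^p(U)$. If the slopes $\alpha_k$ are attained uniformly, the bulk density is given by a cell formula in $W^{1,p}$.
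\item Suppose that the limits $\beta_k$ are attained uniformly, and that $S$ is the closure of an open set with finitely many components on which $\rho>0$ a.e. Then the surface density is obtained by minimising the weighted Minkowski content $\e_k^{-1}\int_{\partial E+\e_kS}\beta_k$ among sets $E$. It does not depend on the crack opening, on $W_k$, on $p$, or on the values of $\rho$.
\item If moreover $f_k=f(t)$ and $S$ is connected, then \eqref{intro2} holds with the width of $S$ as surface density. No convexity or symmetry is needed.
\item Without the condition on $\rho$ no such formula can exist: two bounded lower semicontinuous kernels with the same positivity set can have different limits.
\end{itemize}
We also deduce a stochastic homogenisation theorem for both terms of the energy, when the microstructure has size $\e_k$.

The main difficulty is the lower bound for the surface term. Slicing, which is used in \cite{MS}, does not give the optimal bound when $\beta_k$ oscillates. One has to replace a displacement with small strain by a set whose boundary lies almost entirely in the crack. In $SBV$ the coarea formula does this. In $GSBD$ its substitute is the piecewise Korn--Poincar\'e inequality of Friedrich and Solombrino \cite{FS}, which rests on \cite{Fr} and, to our knowledge, was available only in the plane. For this reason, even for sharp-interface energies, the surface limit of a general sequence is identified in \cite{FPS} only for $n=2$ and $p\ge2$.

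Theorem \ref{thm:korn} gives such an inequality in every dimension. We construct a weight with small integral such that the rigid motions approximating $u$ stay under control along every path which avoids the crack and has weight less than one. The coarea formula is then applied to the weighted distance, as in the classical duality between path families and separating surfaces. The control along paths comes from an induction on scales. When a path is split into pieces at the next scale, all pieces but one have at most half of its weight. The remaining piece could act as a hinge, but hinges have codimension two and can be penalised at little cost.

For the rest we follow the localisation method, as in \cite{Cor,FPS}, with the representation theorem of \cite{CFS}. Our treatment of the bulk term adapts the blow-up argument of \cite{MS}. Minkowski contents with convex $S$ and constant weight are studied in \cite{CLL}.

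\medskip\noindent\textbf{Plan of the paper.} Section \ref{sec:setting} contains the assumptions and the main statements, and Section \ref{sec:prelim} some preliminaries. The piecewise Korn--Poincar\'e inequality is proved in Section \ref{sec:korn}. Sections \ref{sec:comp}--\ref{sec:ub} prove Theorem \ref{thm:main}, and Section \ref{sec:stoch} deals with random media. The counterexample is in the Appendix.

\section{Setting of the problem and main results}\label{sec:setting}

\subsection{Notation}
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item $n\ge2$, $p>1$ and $\kappa:=1-1/p$. The set $U\subset\R^n$ is bounded, open and Lipschitz, and $\A(U)$ is the family of its open subsets. The space $L^0(U;\R^n)$ carries the convergence in measure.
\item $|E|$, $\partial E$ and $\partial^*E$ are the Lebesgue measure, the topological boundary and the essential boundary of $E$. Sums of sets are Minkowski sums. $B_r(x)$ is an open ball and $B_r:=B_r(0)$.
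\item $Q_r(x):=x+(-\frac r2,\frac r2)^n$. For a unit vector $\nu$ we fix an orthogonal matrix $R_\nu$ with $R_\nu e_n=\nu$, and set $Q^\nu_r(x):=x+R_\nu Q_r(0)$ and $H_{x,\nu}:=\{y:(y-x)\cdot\nu>0\}$.
\item $\cQ(r)$ is the grid of cubes $r(z+[0,1)^n)$, $z\in\Z^n$. Two of them are \emph{neighbours} if their closures meet. $q^*$ is the open cube concentric with $q$ with side $3r$.
\item $u_M(y):=My$. A \emph{rigid motion} is an affine map with skew-symmetric gradient. For $u$ in the space $GSBD^p$ of \cite{DM13} we put
\[G(u,B):=\int_B|e(u)|^p\dd x+\Hn(J_u\cap B).\]
\end{enumerate}
The positive constants $c,C$ may change at each occurrence.

\subsection{Setting of the problem}
As in \cite{MS}, $\mathcal W$ is the class of Carath\'eodory functions $W(x,M)$ on $\R^n\times\R^{n\times n}$ which depend on $M$ only through $M+M^T$ and satisfy
\[W(x,0)=0,\qquad c_1|M+M^T|^p\le W(x,M)\le c_2(|M+M^T|^p+1).\]
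Let $(W_k)\subset\mathcal W$ and $\e_k\searrow0$. A \emph{kernel} is a function $\rho\in L^1(\R^n)$ with $\rho\ge0$, $\int\rho=1$ and compact essential support $S\subset B_R$. We write $\rho_\delta:=\delta^{-n}\rho(\cdot/\delta)$ and $\rho_k:=\rho_{\e_k}$. For the surface formula we shall assume:
\begin{enumerate}[leftmargin=3em]
\item[$(\rho)$] $S=\overline V$ for an open set $V$ with finitely many connected components, and $\rho>0$ a.e.\ in $V$.
\end{enumerate}
The functions $f_k\colon\R^n\times[0,\infty)\to[0,\infty)$ are Borel and nondecreasing in the second variable. We always assume $(f1)$ below, with $c_3,c_4>0$, and we assume $(f2)$ and $(f3)$ only where stated:
\begin{enumerate}[label=$(f\arabic*)$,leftmargin=3em]
\item $c_3(t\wedge1)\le f_k(x,t)\le c_4(t\wedge1)$;
\item $f_k(x,t)/t\to\alpha_k(x)$ as $t\to0^+$, uniformly in $k$ and $x$;
\item $f_k(x,t)\to\beta_k(x)$ as $t\to+\infty$, uniformly in $k$ and $x$.
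\end{enumerate}
All four conditions hold in the setting of \cite{MS}. For a Borel set $A\subset U$ let
\[
F_k(u,A):=\frac1{\e_k}\int_Af_k\Big(x,\e_k\big(\chi_UW_k(\cdot,e(u))\big)*\rho_k(x)\Big)\dd x\quad\text{if }u\in W^{1,p}(U;\R^n),
\]
and $F_k(u,A):=+\infty$ elsewhere in $L^0(U;\R^n)$. We set $F_k(u):=F_k(u,U)$.

With $\tilde\alpha_k(y):=\int\alpha_k(y+\e_kz)\rho(z)\dd z$, the cell problems are
\begin{align*}
\m_k(x,M,r)&:=\inf\Big\{\int_{Q_r(x)}\tilde\alpha_k W_k(y,e(v))\dd y:\ v\in W^{1,p},\ v=u_M\text{ near }\partial Q_r(x)\Big\},\\
\s_k(x,\nu,r)&:=\inf\Big\{\frac1{\e_k}\int_{(\partial E\cap\overline{Q^\nu_r(x)})+\e_kS}\beta_k\dd y:\ E\text{ Borel},\ E=H_{x,\nu}\text{ outside }Q^\nu_r(x)\Big\}.
\end{align*}
We define
\[
W'(x,M):=\limsup_{r\to0}\liminf_{k\to\infty}\frac{\m_k(x,M,r)}{r^n},\qquad
\varphi'(x,\nu):=\limsup_{r\to0}\liminf_{k\to\infty}\frac{\s_k(x,\nu,r)}{r^{n-1}},
\]
and we define $W''$, $\varphi''$ in the same way with $\limsup_k$ in place of $\liminf_k$.

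\subsection{Main results}
\begin{theorem}\label{thm:main}
Let $\rho$ be any kernel and assume $(f1)$.
\begin{enumerate}[label=$(\roman*)$,leftmargin=2.5em]
\item If $\sup_kF_k(u_k)<\infty$, then along a subsequence the set $U^\infty:=\{|u_k|\to\infty\}$ has finite perimeter, and $u_k\to u$ a.e.\ in $U\setminus U^\infty$ for some $u\in GSBD^p(U)$.
\item A subsequence of $(F_k)$ $\Gamma$-converges in $L^0(U;\R^n)$ to a functional which is $+\infty$ outside $GSBD^p(U)$, and on $GSBD^p(U)$ has the form
\[F(u)=\int_UW(x,e(u))\dd x+\int_{J_u}g(x,[u],\nu_u)\dd\Hn .\]
\end{enumerate}
The subsequence and the densities in $(ii)$ can be chosen so that, with the cell formulas computed along that subsequence, the following hold.
\begin{enumerate}[label=$(\roman*)$,leftmargin=2.5em,start=3]
\item Under $(f2)$, $W(x,M)=W'(x,M)=W''(x,M)$ for all $x\in U$ and all $M$.
\item Under $(f3)$ and $(\rho)$, $g(x,\zeta,\nu)=\varphi'(x,\nu)=\varphi''(x,\nu)$ for all $x\in U$, $\zeta\ne0$ and $\nu$.
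\end{enumerate}
\end{theorem}

Let $\phi_S(\nu):=\max_{a,b\in S}(b-a)\cdot\nu$ be the width of $S$. For symmetric $S$ it equals $2\max_{z\in S}|z\cdot\nu|$.

\begin{corollary}\label{cor:width}
Assume $(\rho)$, and $(f3)$ with $\beta_k\equiv\beta$. If $S$ is connected, then $g(x,\zeta,\nu)=\beta\phi_S(\nu)$. In general $g(x,\zeta,\nu)\le\beta\mathcal L^1(\{z\cdot\nu:z\in S\})$, so the width formula fails whenever this projection of $S$ is not an interval.
\end{corollary}

\begin{proof}
The choice $E=H_{x,\nu}$ gives the upper bound. Now let $S$ be connected, let $a,b\in S$ realise $\phi_S(\nu)$, and let $E$ be admissible for $\s_k(x,\nu,r)$. If $\chi_E(y-\e_ka)\ne\chi_E(y-\e_kb)$, then the connected set $y-\e_kS$ meets $\partial E$. Hence, for $\hat Q:=Q^\nu_{r+2R\e_k}(x)$,
\[
|\hat Q\cap(\partial E+\e_kS)|\ge\int_{\hat Q}\big(\chi_E(y-\e_ka)-\chi_E(y-\e_kb)\big)\dd y=\e_k\phi_S(\nu)(r+2R\e_k)^{n-1}.
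\]
The equality holds because the integral does not change when $E$ is replaced by $H_{x,\nu}$. The part of $\partial E$ outside $\overline{Q^\nu_r(x)}$ is flat and contributes $O(\e_k^2)$ to the left-hand side. Thus $\varphi'\ge\beta\phi_S$.
\end{proof}

\section{Some preliminary results}\label{sec:prelim}

We first recall four known results.

\begin{theorem}[{\cite{CCS}}]\label{thm:CCS}
Let $Q$ be an open cube and $u\in GSBD^p(Q)$. There are $\omega\subset Q$ and $v\in W^{1,p}(Q;\R^n)$ with $v=u$ in $Q\setminus\omega$, $\Hn(\partial^*\omega)\le C\Hn(J_u)$ and $\|e(v)\|_{L^p}\le C\|e(u)\|_{L^p}$, where $C=C(n,p)$.
\end{theorem}

If $Q$ has side $r$ or $3r$, the isoperimetric, Korn and Chebyshev inequalities then give a rigid motion $a$ with
\begin{gather}
|\omega|\le Cr\Hn(J_u),\qquad\int_{Q\setminus\omega}|u-a|^p\le Cr^p\int_Q|e(u)|^p,\label{KP}\\
|\{y\in Q:|u-a|>r^\kappa\}|\le Cr\,G(u,Q).\label{KPweak}
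\end{gather}
We often use the following elementary fact. If $a$ is affine, $q$ is a cube of side $r$, and $Z\subset q$ has $|Z|\ge c|q|$, then
\begin{equation}\label{affine}
\sup_q|a|+r|\nabla a|\le C\Big(r^{-n}\int_Z|a|^p\Big)^{1/p}.
\end{equation}

\begin{theorem}[{\cite{CC21}}]\label{thm:CC}
Let $A$ be bounded and open, and let $u_j\in GSBD^p(A)$ satisfy $\sup_jG(u_j,A)<\infty$. Along a subsequence, $A^\infty:=\{|u_j|\to\infty\}$ has finite perimeter and $u_j\to u\in GSBD^p(A)$ a.e.\ in $A\setminus A^\infty$. If $|A^\infty|=0$, both terms of $G(\cdot,A)$ are lower semicontinuous along this subsequence.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.1, Remark 2.2]{CFS}}]\label{thm:CFS}
Suppose that $F(u,\cdot)$ is a Borel measure on $U$ for each $u\in GSBD^p(U)$, with
\begin{equation}\label{growth}
cG(u,B)\le F(u,B)\le C(|B|+G(u,B)).
\end{equation}
Suppose that, for $A\in\A(U)$, $F(\cdot,A)$ is local, lower semicontinuous in measure, and invariant under the addition of rigid motions. Let $\m_F(u,A):=\inf\{F(v,A):v=u\text{ near }\partial A\}$. Then $F(u,B)=\int_BW(x,e(u))\dd x+\int_{J_u\cap B}g(x,[u],\nu_u)\dd\Hn$, where
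\begin{equation}\label{abstract}
W(x,M)=\limsup_{r\to0}\frac{\m_F(u_M,Q_r(x))}{r^n},\quad g(x,\zeta,\nu)=\limsup_{r\to0}\frac{\m_F(\zeta\chi_{H_{x,\nu}},Q^\nu_r(x))}{r^{n-1}}.
\end{equation}
\end{theorem}

\begin{lemma}[{\cite{FMP}}]\label{lem:FMP}
Let $(v_j)$ be bounded in $W^{1,p}$ on a bounded Lipschitz open set. Along a subsequence there are $w_j$, bounded in $W^{1,p}$, with $(|\nabla w_j|^p)$ equi-integrable and $|\{w_j\ne v_j\}|\to0$.
\end{lemma}

Next we compare $F_k$ with an energy that does not involve the kernel. For $u\in W^{1,p}(U;\R^n)$ and $A\in\A(U)$ let
\[
D_k(u,A):=\sum_{q\in\cQ(\e_k),\ q\cap A\ne\emptyset}\Big(\e_k^{n-1}\wedge\int_{q\cap U}|e(u)|^p\Big).
\]
Note that $D_k(u+v,A)\le2^p(D_k(u,A)+D_k(v,A))$. The \emph{$k$-truncation} $\bar u$ of $u$ is $0$ on the cubes with $\int_{q\cap U}|e(u)|^p\ge\e_k^{n-1}$, and is $u$ elsewhere. It satisfies
\begin{equation}\label{trunc}
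G(\bar u,A)\le2nD_k(u,A),\qquad|A\cap\{\bar u\ne u\}|\le\e_kD_k(u,A).
\end{equation}
We write $A^k:=\{x\in U:\dist(x,A)<C_0\e_k\}$, with $C_0=C_0(n,R,U)$ large.

\begin{lemma}\label{lem:compare}
$(a)$ $F_k(u,A)\le C(|A|+D_k(u,A^k))$.

$(b)$ If $\dist(A,\partial U)\ge C_0\e_k$, then $D_k(u,A)\le CF_k(u,A^k)$.
\end{lemma}

\begin{proof}
Let $\e=\e_k$, $h_q:=|e(u)|^p\chi_{q\cap U}$ and $t_q:=\e^{1-n}\int h_q$. Since $t\mapsto t\wedge1$ is subadditive, the integrand of $F_k$ is at most $C\e+C\sum_q1\wedge(\e h_q*\rho_k)$. The $q$-th term vanishes outside $(q\cap U)+B_{R\e}$ and has integral at most $C\e^n(1\wedge t_q)$. This proves $(a)$.

For $(b)$, choose $Z\subset S$ with $|Z|>0$ and $\rho\ge c\chi_Z$. Put $\psi:=\e^{1-n}h_q*\chi_{\e Z}$. Then $0\le\psi\le t_q$ and $\int\psi=t_q\e^n|Z|$, so $\int1\wedge\psi\ge(1\wedge t_q)\e^n|Z|$ by concavity. Hence $F_k(u,q+B_{R\e})\ge c\e^{n-1}(1\wedge t_q)$. The sets $q+B_{R\e}$ have bounded overlap, and we sum over $q$.
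\end{proof}

The next construction is in the spirit of the rough approximation of \cite{CC19}.

\begin{lemma}\label{lem:rough}
For $u\in GSBD^p(U)$ there are $u_k\in C^\infty(\overline U;\R^n)$ with $u_k\to u$ in measure and $\limsup_kF_k(u_k,A)\le C(|A|+G(u,\overline A\cap U))$ for all $A\in\A(U)$.
\end{lemma}

\begin{proof}
Let $\e=\e_k$. Call $q\in\cQ(\e)$ inner if $q^*\subset U$, and in that case let $a_q$ be given by \eqref{KP} on $q^*$. As $U$ is Lipschitz, for large $k$ we can assign to each $q$ with $q^*\cap U\neq\emptyset$ an inner cube $\tilde q$ within distance $C\e$, with $\tilde q=q$ if $q$ is inner. This can be done so that, for neighbours $q,q'$, the cubes $\tilde q,\tilde q'$ are joined by a chain of at most $C$ neighbouring inner cubes. Let $(\psi_q)$ be a smooth partition of unity with $\operatorname{supp}\psi_q\subset q^*$ and $|\nabla\psi_q|\le C/\e$, and set $u_k:=\sum_q\psi_qa_{\tilde q}$. By \eqref{KPweak}, $|u_k-u|\le\e^\kappa$ outside a set of measure $O(\e)$.

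Let $q$ meet $U$, and let $N_q:=U\cap(q+B_{C\e})$ contain the enlarged cubes of all chains issuing from $\tilde q$. Suppose that $\Hn(J_u\cap N_q)\le c\e^{n-1}$ with $c$ small. Then \eqref{KP} and \eqref{affine} give $\int_q|a_{\tilde q'}-a_{\tilde q}|^p\le C\e^pG(u,N_q)$ for the neighbours $q'$ of $q$. Since $u_k-a_{\tilde q}=\sum_{q'}\psi_{q'}(a_{\tilde q'}-a_{\tilde q})$, we get $\int_{q\cap U}|e(u_k)|^p\le CG(u,N_q)$. In the opposite case $\e^{n-1}\le CG(u,N_q)$. Thus $D_k(u_k,A)\le CG(u,A^k)$ for every $A$, and Lemma \ref{lem:compare}$(a)$ concludes the proof.
\end{proof}

\section{A piecewise Korn--Poincar\'e inequality in every dimension}\label{sec:korn}

\begin{theorem}\label{thm:korn}
Let $A\subset\R^n$ be bounded, open and Lipschitz, and let $\theta>0$. There is $C_\theta=C(n,p,A,\theta)$ with the following property. Let $u\in GSBD^p(A)$ and $\eta>0$ satisfy $\|e(u)\|_{L^p(A)}\le\eta$, and put $\Lambda:=\Hn(J_u)+\Hn(\partial A)$. Then there are at most $C_\theta$ pairwise disjoint sets $P_i\subset A$ of finite perimeter, and rigid motions $a_i$, such that
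\[
\sum_i\Hn\big((A\cap\partial^*P_i)\setminus J_u\big)\le\theta\Lambda,\qquad\Big|A\setminus\bigcup_iP_i\Big|\le\theta\Lambda,\qquad\|u-a_i\|_{L^\infty(P_i)}\le C_\theta\eta .
\]
\end{theorem}

\begin{proof}
Multiply $u$ by $\Lambda^{1/p}/\eta$ and extend it by zero, so that $G(u,\R^n)\le2\Lambda$. Since $\Lambda\ge\Hn(\partial A)$, it suffices to prove the statement with the bound $C_\theta$ in place of $C_\theta\eta$.

Fix $\hat Q=[-l,l)^n\supset A$ with $l\in\N$. Put $r_j:=2^{-j^2}$, and let $\cQ_j$ consist of the cubes of $\cQ(r_j)$ contained in $\hat Q$. Let $q_j(x)\in\cQ_j$ be the cube containing $x$. We consider only $j\ge j_0$, where $j_0=j_0(n,p,\theta)$ is large. The constants $C$ and $N$ depend only on $n$ and $p$. For an affine map $a$ we put $\|a\|_{x,r}:=|a(x)|+r|\nabla a|$, using the operator norm. We shall use without mention that $\|a\|_{y,r}\le(1+|x-y|/r)\|a\|_{x,r}$.

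\step{1: good cubes and good points}
For $q\in\cQ_j$, \eqref{KPweak} gives a rigid motion $a_q$ such that $\Sigma_q:=\{y\in q^*:|u-a_q|>r_j^\kappa\}$ has measure at most $Cr_jG(u,q^*)$. Call $q$ \emph{good} if $G(u,q^*)\le c_0r_j^{n-1}$, with $c_0$ so small that this implies $|\Sigma_q|\le|q|/8$. Call it \emph{bad} otherwise. There are at most $C\Lambda r_j^{1-n}$ bad cubes in $\cQ_j$, and $\sum_{q\in\cQ_j}|\Sigma_q|\le C\Lambda r_j$. By \eqref{affine},
\begin{equation}\label{neigh}
\|a_q-a_{q'}\|_{x,r_j}\le Cr_j^\kappa\quad\text{for good neighbours }q,q'\in\cQ_j\text{ and }x\in q.
\end{equation}
We write $a_j^x:=a_{q_j(x)}$.

Fix $m>j_0$ and put $h:=r_m$. Let $X$ be the set of centres of the cubes of $\cQ_m$, and $X_m$ the set of centres of the good ones. For $j=m-1,\dots,j_0$ let
\[
X_j:=\big\{x\in X_{j+1}:\ q_j(x)\text{ is good and }|q_{j+1}(x)\cap\Sigma_{q_j(x)}|\le\tfrac12r_{j+1}^n\big\}.
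\]
The points discarded at level $i$ lie in cubes of total volume at most $C\Lambda r_i$. Summing over $i\ge j$, and using \eqref{affine} on $q_{j+1}(x)$, we get for $j<m$
\begin{equation}\label{parent}
h^n\#(X\setminus X_j)\le C\Lambda r_j,\qquad\|a_j^x-a_{j+1}^x\|_{x,r_{j+1}}\le Cr_j^\kappa\quad\text{for }x\in X_j.
\end{equation}

\step{2: the weight}
Let $j<m$ and $\tau_j:=j^{-6n}$. As $j_0$ is large, $h\le r_{j+1}\le\tau_jr_j$. Call a pair $(q,q')$ of cubes of $\cQ_j$ \emph{critical} if both are within distance $j^2r_j$ of the same bad cube of $\cQ_j$. There are at most $C\Lambda r_j^{1-n}j^{4n}$ critical pairs. The \emph{hinge} of such a pair is
\[
\{z\in\R^n:\ \dist(z,q)\le j^2r_j,\ |b(z)|<\tau_jr_j|\nabla b|\},\qquad b:=a_{q'}-a_q .
\]
It is empty if $\nabla b=0$. Otherwise, since $\nabla b$ is skew-symmetric, its largest singular value has multiplicity at least two. So the orthogonal projection of the hinge onto some two-dimensional plane has diameter at most $2\tau_jr_j$. Let $T_j$ be the set of points of $X$ within distance $\tau_jr_j$ of one of these hinges. Then
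\[
h^n\#T_j\le C\Lambda r_j^{1-n}j^{4n}(\tau_jr_j)^2(j^2r_j)^{n-2}=C\Lambda j^{-4}\tau_jr_j .
\]
Therefore
\begin{equation}\label{weight}
w:=\sum_{j=j_0}^{m-1}\Big(\frac{\chi_{X\setminus X_j}}{j^2r_j}+\frac{\chi_{T_j}}{\tau_jr_j}\Big)\qquad\text{satisfies}\qquad h^n\sum_{x\in X}w(x)\le\frac{C\Lambda}{j_0}.
\end{equation}

A \emph{path} $\gamma$ is a finite sequence in $X_m$ whose consecutive points are at distance $h$. An edge $\{x,y\}$ has length $h$ and weight $h(w(x)+w(y))$. The length $\ell(\gamma)$ and the weight $w(\gamma)$ are the sums over the edges.

For $j\le m$, a \emph{$j$-link} is a path whose endpoints $x,y$ lie in $X_j$ and whose intermediate vertices do not. Its \emph{size} is $\|a_j^y-a_j^x\|_{x,r_j}$. Every path with endpoints in $X_j$ is a concatenation of $j$-links. If a $j$-link has more than one edge, then $j<m$ and each edge has an endpoint outside $X_j$. Hence
\begin{equation}\label{length}
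\ell(\gamma)\le\max\{h,\ j^2r_jw(\gamma)\}\quad\text{for every $j$-link }\gamma .
\end{equation}
For an integer $s\ge0$, let $\Phi_j(s)$ be the largest size of a $j$-link of weight less than $2^{-s}$, or $0$ if there is none. The endpoints of a $j$-link of length at most $r_j$ lie in good neighbours. So \eqref{neigh} and \eqref{length} give
\begin{equation}\label{base}
\Phi_j(s)\le Cr_j^\kappa\quad\text{if }j=m\text{ or }2^s\ge j^2.
\end{equation}

\step{3: passing from one scale to the next}
We claim that, for $j<m$,
\begin{equation}\label{rec}
\Phi_j(s)\le j^N\Phi_{j+1}(s)+2^{Nj}\big(\Phi_{j+1}(s+1)+r_j^\kappa\big).
\end{equation}
We begin with a remark. Suppose that a path from $x'$ to $y'$ stays within distance $j^2r_j$ of a point $z$, and is a concatenation of $(j+1)$-links of size at most $d$. Then
\begin{equation}\label{chain}
\|a_{j+1}^{y'}-a_{j+1}^{x'}\|_{z,r_{j+1}}\le C(j^24^j)^{n+1}d .
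\end{equation}
Indeed, $r_j/r_{j+1}=2\cdot4^j$, so the endpoints of the links lie in at most $C(j^24^j)^n$ cubes of $\cQ_{j+1}$. Erase the loops in this sequence of cubes. The difference is then a sum of at most that many terms, each of norm at most $Cj^24^jd$.

Now let $\gamma$ be a $j$-link from $x$ to $y$ with $w(\gamma)<2^{-s}$, and let $b:=a_j^y-a_j^x$. By \eqref{length}, $\ell(\gamma)\le j^2r_j$. If $\ell(\gamma)\le r_j$, its size is at most $Cr_j^\kappa$. If the pair $(q_j(x),q_j(y))$ is not critical, then all cubes of $\cQ_j$ meeting the segment $[x,y]$ are good, and \eqref{neigh} bounds the size by $Cj^4r_j^\kappa$.

In the remaining case no vertex of $\gamma$ lies in the hinge of this pair. Otherwise $\gamma$ would contain $\lfloor\tau_jr_j/h\rfloor\ge\tau_jr_j/(2h)$ edges with both endpoints in $T_j$, and then $w(\gamma)\ge1$. Hence, for every vertex $z$ of $\gamma$,
\begin{equation}\label{nohinge}
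\|b\|_{x,r_j}\le|b(z)|+(j^2+1)r_j|\nabla b|\le3j^{6n+2}|b(z)| .
\end{equation}
Split $\gamma$ into $(j+1)$-links, and let one of largest weight go from $z$ to $z'$. All the others have weight less than $2^{-s-1}$. Evaluate at $z$ the identity
\[
b=(a_{j+1}^{z'}-a_{j+1}^z)+(a_{j+1}^z-a_{j+1}^x)+(a_{j+1}^y-a_{j+1}^{z'})+(a_{j+1}^x-a_j^x)+(a_j^y-a_{j+1}^y).
\]
The first term is at most $\Phi_{j+1}(s)$. The next two are bounded by \eqref{chain} with $d=\Phi_{j+1}(s+1)$. The last two are at most $Cj^24^jr_j^\kappa$ by \eqref{parent}. Together with \eqref{nohinge}, this proves \eqref{rec}.

\step{4: solving the recursion}
Let $\Psi_j(s):=r_j^{\kappa/2}2^{-Njs}$. We show by downward induction on $j$ that $\Phi_j(s)\le\Psi_j(s)$ whenever $2^s<2j^2$. We have
\[
\frac{j^N\Psi_{j+1}(s)}{\Psi_j(s)}\le j^N2^{-\kappa j},\quad\frac{2^{Nj}\Psi_{j+1}(s+1)}{\Psi_j(s)}\le2^{-\kappa j},\quad\frac{C2^{Nj}r_j^\kappa}{\Psi_j(s)}=C2^{Nj(s+1)-\kappa j^2/2}.
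\]
Since $s\le1+2\log_2j$, all three ratios are at most $1/3$ if $j_0$ is large. If $j=m$ or $2^s\ge j^2$, the claim follows from \eqref{base}. Otherwise $2^{s+1}<2(j+1)^2$, and it follows from \eqref{rec} and the inductive hypothesis. In particular,
\begin{equation}\label{key}
\text{every $j$-link of weight less than $1$ has size at most }r_j^{\kappa/2}.
\end{equation}

Consider now a path of weight less than $1$ from a point of $X_{j_0}$ to a point $y\in X_m$. Let $y_j$ be its last vertex in $X_j$, so that $y_m=y$. For $j<m$ the part of the path after $y_j$ has length at most $j^2r_j$, for the same reason as in \eqref{length}. By \eqref{chain}, \eqref{key} and \eqref{parent},
\[
\|a_{j+1}^{y_{j+1}}-a_j^{y_j}\|_{y,r_{j+1}}\le C(j^24^j)^{n+1}r_j^{\kappa/2}.
\]
The right-hand side is summable in $j$. Thus
\begin{equation}\label{sup}
|u-a_{j_0}^{y_{j_0}}|\le C\quad\text{on }q_m(y)\setminus\Sigma_{q_m(y)}.
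\end{equation}

\step{5: the partition at level $m$}
Consider the equivalence relation on $X_{j_0}$ generated by lying in the same cube of $\cQ_{j_0}$ and by being joined by a $j_0$-link of weight less than $1$. It has at most $\#\cQ_{j_0}$ classes $Y_i$. Put $a_i:=a_{j_0}^x$ for one point $x\in Y_i$. By \eqref{key} and loop erasure, $|a_{j_0}^{x'}-a_i|\le C_\theta$ on $\hat Q$ for all $x'\in Y_i$.

For $y\in X_m$ let $d_i(y)\in[0,\infty]$ be the infimum of the weights of paths from $Y_i$ to $y$. For $t\in(0,\frac12)$ let $P_i^m$ be the union of the cubes $q_m(y)$ with $d_i(y)<t$. No path of weight less than $1$ joins two different classes, so these sets are disjoint. By \eqref{parent} and \eqref{sup}, after enlarging $C_\theta$,
\begin{equation}\label{levelm}
\Big|\hat Q\setminus\bigcup_iP_i^m\Big|\le C\Lambda r_{j_0},\qquad|P_i^m\cap\{|u-a_i|>C_\theta\}|\le C\Lambda r_m .
\end{equation}
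Take the common face of two good cubes of $\cQ_m$. The set of $t$ for which it lies in $\partial P_i^m$ has measure at most the weight of the corresponding edge, and is empty for all but two indices $i$. By \eqref{weight} we can therefore choose $t$ so that such faces contribute at most $C\Lambda/j_0$ to $\sum_i\Hn(\partial P_i^m)$. Every other face of $\partial P^m_i$ lies on $\partial\hat Q$ or on the boundary of a bad cube of $\cQ_m$. In particular the perimeters are bounded independently of $m$.

\step{6: the limit $m\to\infty$}
The $a_i$ belong to a finite set independent of $m$. Along a subsequence, the number of classes and the $a_i$ are therefore constant, and $\chi_{P_i^m\cap A}\to\chi_{P_i}$ in $L^1$. The last two assertions of the theorem follow from \eqref{levelm}.

Let $K\subset J_u\cap A$ be compact and let $A'\subset\subset A\setminus K$ be open. Let $Z_m$ be the union of the cubes $q^*$ over the bad $q\in\cQ_m$, so that $|Z_m|\to0$. For large $m$, the bad cubes whose closure meets $A'$ have total perimeter at most
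\[CG(u,Z_m\cap A\setminus K)\le C\Hn(J_u\cap A\setminus K)+o(1).\]
By lower semicontinuity of the perimeter in $A'$, and then letting $A'$ exhaust $A\setminus K$,
\[
\sum_i\Hn\big((A\cap\partial^*P_i)\setminus K\big)\le C\Lambda/j_0+C\Hn(J_u\cap A\setminus K).
\]
The last term can be made arbitrarily small. This gives the first assertion if $j_0\ge C/\theta$.
\end{proof}

\begin{corollary}\label{cor:sep}
Let $A$ be as above. Let $u_j\in GSBD^p(A)$ satisfy $e(u_j)\to0$ in $L^p$ and $\sup_j\Hn(J_{u_j})<\infty$. Suppose that $u_j\to\zeta^\pm$ in measure on $A^\pm\subset A$, where $\zeta^+\ne\zeta^-$ are constant. Then there are sets $E_j\subset A$ of finite perimeter with
\[
\Hn\big((A\cap\partial^*E_j)\setminus J_{u_j}\big)+|A^+\setminus E_j|+|A^-\cap E_j|\to0 .
\]
\end{corollary}

\begin{proof}
Fix $\theta$, and let $P_i^j$, $a_i^j$ be given by Theorem \ref{thm:korn}, with $\max_i\|u_j-a^j_i\|_{L^\infty(P_i^j)}\to0$. Then $\max_i\big(|P_i^j\cap A^+|\wedge|P_i^j\cap A^-|\big)\to0$. Otherwise, by \eqref{affine}, a sequence of the $a_i^j$ would converge both to $\zeta^+$ and to $\zeta^-$. Let $E_j$ be the union of those $P_i^j$ with $|P_i^j\cap A^+|>|P_i^j\cap A^-|$. The number of pieces is bounded, so the upper limit of the quantity in the statement is at most $C\theta$. A diagonal argument concludes the proof.
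\end{proof}

\section{Compactness and integral representation}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{thm:main}$(i)$]
Let $U_k$ be the interior of the union of the cubes of $\cQ(\e_k)$ lying in $U$ at distance at least $C_0\e_k$ from $\partial U$. Then $\Hn(\partial U_k)\le C$ and $|U\setminus U_k|\le C\e_k$. Let $v_k:=\bar u_k\chi_{U_k}$, where $\bar u_k$ is the $k$-truncation of $u_k$. By \eqref{trunc} and Lemma \ref{lem:compare}$(b)$, $G(v_k,U)\le C$ and $|\{v_k\ne u_k\}|\le C\e_k$. Pass to a subsequence with $\sum\e_k<\infty$ and apply Theorem \ref{thm:CC}.
\end{proof}

Let $F'(\cdot,A)$ and $F''(\cdot,A)$ be the lower and upper $\Gamma$-limits of $F_k(\cdot,A)$ in $L^0(U;\R^n)$. For $u\in GSBD^p(U)$ and $A\in\A(U)$,
\begin{equation}\label{bounds}
cG(u,A)\le F'(u,A)\le F''(u,A)\le C(|A|+G(u,\overline A\cap U)).
\end{equation}
The first inequality follows from \eqref{trunc}, Lemma \ref{lem:compare}$(b)$ and Theorem \ref{thm:CC}, applied on open sets $A'\subset\subset A$. The last one is Lemma \ref{lem:rough}.

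\begin{proposition}[Fundamental estimate]\label{prop:fund}
Let $u\in GSBD^p(U)$, and let $A',A,B',B\in\A(U)$ satisfy $A'\subset\subset A$ and $\overline{B'}\cap U\subset B$. Then $F''(u,A'\cup B')\le F''(u,A)+F''(u,B)$.
\end{proposition}

\begin{proof}
Let $u_k,v_k\to u$ realise $F''(u,A)$ and $F''(u,B)$, and put $z_k:=u_k-v_k$. Constants may depend on these sequences. Since $z_k\to0$ only in measure, we use Theorem \ref{thm:CCS} on small cubes, as in \cite{FPS}, and then adapt the cut-off function to the exceptional set.

\step{1: the layer}
Take $\psi\in C_c^\infty(A;[0,1])$ with $\psi=1$ on $A'$, and an open set $A_0\subset\subset A\cap B$ containing $\operatorname{supp}\psi\cap\overline{B'}$. Fix $N\in\N$. By Lemma \ref{lem:compare}$(b)$, for large $k$ one of the layers $L=A_0\cap\{i-1<N\psi<i\}$, $1\le i\le N$, satisfies
\[|L|+D_k(v_k,L)+D_k(z_k,L)\le C/N.\]
Treating $N$ subsequences separately, we may suppose that $i$ is fixed. Put $\phi:=0\vee(3N\psi-3i+2)\wedge1$. Choose open sets $L''\subset\subset L'\subset\subset L$ containing the compact set $\overline{B'}\cap\{3i-2\le3N\psi\le3i-1\}$.

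\step{2: the exceptional set}
Let $s<1$ be so small that the cubes of $\cQ(s)$ contained in $L$ cover a neighbourhood $L_s$ of $\overline{L'}$. On each of these cubes $q$, apply Theorem \ref{thm:CCS} to the $k$-truncation $\bar z_k$, obtaining a set $\omega_q$. Replace $\omega_q$ by $q$ if $|\omega_q|>|q|/2$. Let $\omega_k$ be the union of the $\omega_q$ and of the cubes of $\cQ(\e_k)$ meeting $L$ on which $z_k$ was truncated. For large $k$ we have $|\{|z_k|>s\}|\le s^n/4$. Then \eqref{KP}, \eqref{affine} and \eqref{trunc} yield
\begin{equation}\label{omega}
\Hn(\partial^*\omega_k)\le C/N,\qquad|\omega_k|\le Cs,\qquad\int_{L_s\setminus\omega_k}|z_k|^p\le Cs^p .
\end{equation}

\step{3: the cut-off}
Call $q\in\cQ(\e_k)$ \emph{full} if $|q\cap\omega_k|>|q|/2$. If $q$ is not full, let $\phi_q:=\phi$. If $q$ is full, let $\phi_q\equiv1$ or $\phi_q\equiv0$ according to whether or not $\phi>t$ at the centre of $q$; here $t\in(\frac13,\frac23)$ is chosen below. Put $\phi_k:=\sum_q\psi_q\phi_q$, with $(\psi_q)$ as in Lemma \ref{lem:rough}. For large $k$, $\phi_k=\phi$ on $\{\phi=0\}\cup\{\phi=1\}$.

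We count the pairs of neighbours with $\phi_q\ne\phi_{q'}$. By the relative isoperimetric inequality, at most $C\e_k^{1-n}\Hn(\partial^*\omega_k)$ pairs contain exactly one full cube. The number of such pairs with two full cubes has average in $t$ at most $C_N\e_k^{1-n}|\omega_k|$, and we choose $t=t_k$ realising this bound. So the cubes in all these pairs contribute at most $C/N+C_Ns$ to $D_k(\phi_kz_k,L')$.

On every other cube $\phi_k=\phi_q$. If such a cube meets $L'$ and is not full, Korn's inequality and \eqref{affine} give
\[\int_q|z_k|^p\le C\int_{q\setminus\omega_k}|z_k|^p+C\e_k^p\int_q|e(z_k)|^p.\]
Thus $\int_q|e(\phi_kz_k)|^p\le C\int_q|e(z_k)|^p+C_N\int_{q\setminus\omega_k}|z_k|^p$ for large $k$, and this is trivially true if $q$ is full. By \eqref{omega}, $D_k(\phi_kz_k,L')\le C/N+C_Ns$.

\step{4: conclusion}
The functions $w_k:=v_k+\phi_kz_k$ converge to $u$ in measure. Let $x\in(A'\cup B')\setminus L''$ and let $k$ be large. Then either $x\in A$ and $w_k=u_k$ on $U\cap B_{R\e_k}(x)$, or $x\in B$ and $w_k=v_k$ there. Using Lemma \ref{lem:compare}$(a)$ on $L''$, we obtain
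\[F_k(w_k,A'\cup B')\le F_k(u_k,A)+F_k(v_k,B)+C/N+C_Ns.\]
Let $k\to\infty$, then $s\to0$, and finally $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(ii)$]
By \cite[Theorem 16.9]{DM93} there is a subsequence along which
\[F(u,A):=\sup_{A'\subset\subset A}F'(u,A')=\sup_{A'\subset\subset A}F''(u,A')\]
for all $u$ and all $A\in\A(U)$. The functional $F(\cdot,A)$ is lower semicontinuous and invariant under the addition of rigid motions. It is also local: for large $k$, modifying $u_k$ by a fixed cut-off outside a neighbourhood of $\overline{A'}$ does not change $F_k(u_k,A')$.

Let $u\in GSBD^p(U)$. The set function $F(u,\cdot)$ is increasing, inner regular and superadditive, and it is subadditive by Proposition \ref{prop:fund}. By the De Giorgi--Letta criterion \cite[Theorem 14.23]{DM93} it extends to a Borel measure, and \eqref{bounds} gives \eqref{growth}. So Theorem \ref{thm:CFS} applies.

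Next use Proposition \ref{prop:fund} with $A',A,B',B$ the subsets of $U$ where the distance from $\partial U$ is, respectively, $>2t$, $>t$, $<3t$, $<4t$. Letting $t\to0$ and using \eqref{bounds}, we get $F''(u,U)\le F(u,U)\le F'(u,U)$. Finally, if $u\notin GSBD^p(U)$, then $F'(u,U)=+\infty$ by part $(i)$.
\end{proof}

In the next two sections we work along this subsequence, and $W$, $g$ are given by \eqref{abstract}. We fix $\eta\in(0,\frac14)$ and put $\lambda:=1+\eta$. Constants $C$ may depend on $M$ but not on $\eta$. By a translation, the point under consideration is $x=0$.

\section{Lower bound}\label{sec:lb}

Both bounds start in the same way. In the bulk case let $u_0=u_M$, $d=n$, $Q_r=Q_r(0)$ and $\mu=W(0,M)$. In the surface case let $H=H_{0,\nu}$, $u_0=\zeta\chi_H$, $d=n-1$, $Q_r=Q_r^\nu(0)$ and $\mu=g(0,\zeta,\nu)$.

Given $r_j\to0$, take $v^j$ optimal for $\m_F(u_0,Q_{r_j})$ up to $o(r_j^d)$, and set $v^j=u_0$ outside $Q_{r_j}$. By \eqref{growth} and \eqref{abstract},
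\[F''(v^j,Q_{\lambda^3r_j})\le F(v^j,\overline{Q}_{\lambda^3r_j})\le(\mu+C\eta+o(1))r_j^d.\]
Let $(u_{j,k})_k$ realise $F''(v^j,Q_{\lambda^3r_j})$. For all sufficiently large choices of $k_j$, the functions $\tilde u_j:=u_{j,k_j}$ satisfy
\begin{equation}\label{start}
\delta_j:=\frac{\e_{k_j}}{r_j}\to0,\quad\limsup_j\frac{F_{k_j}(\tilde u_j,Q_{\lambda^3r_j})}{r_j^d}\le\mu+C\eta,\quad D_{k_j}(\tilde u_j,Q_{\lambda^2r_j})\le Cr_j^d ,
\end{equation}
the last bound by Lemma \ref{lem:compare}$(b)$. Let $u_j(y):=\tilde u_j(r_jy)/r_j$ in the bulk case and $u_j(y):=\tilde u_j(r_jy)$ in the surface case. Again for $k_j$ large, $u_j\to u_0$ in measure on $Q_2\setminus Q_1$. We denote by $\hat f_j,\hat W_j,\hat\alpha_j,\hat\beta_j$ the functions $f_{k_j},W_{k_j},\tilde\alpha_{k_j},\beta_{k_j}$ with space variable $r_jy$.

\begin{proposition}[Bulk contribution]\label{prop:lbbulk}
Under $(f2)$, $W\ge W''$.
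\end{proposition}

\begin{proof}
We first observe that if $h_j\ge0$ are equi-integrable in a neighbourhood of $\overline Q_\lambda$, then
\begin{equation}\label{linear}
\frac1{\e_{k_j}}\int_{Q_\lambda}\hat f_j\big(y,\e_{k_j}h_j*\rho_{\delta_j}\big)\dd y-\int_{Q_\lambda}\hat\alpha_jh_j\dd y\to0 .
\end{equation}
Indeed, the $h_j*\rho_{\delta_j}$ are equi-integrable, so by $(f1)$ the set where they exceed $\e_{k_j}^{-1/2}$ contributes $o(1)$. By $(f2)$ the first term is therefore $\int_{Q_\lambda}\alpha_{k_j}(r_jy)\,h_j*\rho_{\delta_j}\dd y+o(1)$. By Fubini's theorem, this integral differs from the second term by at most $C\int_{\partial Q_\lambda+B_{R\delta_j}}h_j\to0$.

Choose $r_j$ and $k_j$ above so that also $\m_{k_j}(0,M,\lambda r_j)/(\lambda r_j)^n\to W''(0,M)$. Let $\bar u_j$ be the rescaling of the $k_j$-truncation of $\tilde u_j$. By \eqref{trunc} and \eqref{start}, in $Q_{\lambda^2}$ we have
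\[\|e(\bar u_j)\|_{L^p}\le C,\qquad\Hn(J_{\bar u_j})\le Cr_j,\qquad|\{\bar u_j\ne u_j\}|\to0.\]
Theorem \ref{thm:CCS} gives $v_j\in W^{1,p}(Q_{\lambda^2};\R^n)$ with $\|e(v_j)\|_{L^p}\le C$ and $|\{v_j\ne u_j\}|\to0$. Since $v_j\to u_M$ in measure outside $Q_1$, Korn's inequality and \eqref{affine} show that $(v_j)$ is bounded in $W^{1,p}$.

Let $w_j$ be given by Lemma \ref{lem:FMP}. Apply \eqref{linear} to $h_j:=\hat W_j(\cdot,e(w_j))\chi_{\{w_j=u_j\}}\le\hat W_j(\cdot,e(u_j))$. By the monotonicity of $f_k$, equi-integrability and \eqref{start},
\[\limsup_j\int_{Q_\lambda}\hat\alpha_j\hat W_j(y,e(w_j))\dd y\le W(0,M)+C\eta .\]
Moreover $w_j\to u_M$ in $L^p(Q_\lambda\setminus Q_1)$. For $t<\eta$, join $w_j$ to $u_M$ by a fixed cut-off in $Q_\lambda\setminus Q_{\lambda-t}$. This costs at most $C\int_{Q_\lambda\setminus Q_{\lambda-t}}(1+|\nabla w_j|^p)+o(1)$, and the integral tends to $0$ with $t$, uniformly in $j$. Scaling back gives $\lambda^nW''(0,M)\le W(0,M)+C\eta$. Let $\eta\to0$.
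\end{proof}

A large strain near a set $K$ saturates $f_k$ essentially on $K+\e_kS'$ for compact $S'\subset V$, whereas the cell formula involves all of $S$. The next lemma closes this gap without any regularity of $\partial V$. Let
\[\Pi_sE:=\{y:|E\cap B_s(y)|>\tfrac12|B_s|\}.\]
This set is open, $E$ fills exactly half of $B_s(y)$ when $y\in\partial\Pi_sE$, and $\Pi_s$ leaves open half-spaces unchanged.

\begin{lemma}\label{lem:geo}
Assume $(\rho)$. There are a compact set $S'\subset V$ and a constant $C_\eta$ with the following property. For every bounded set $E$ of finite perimeter and every compact set $K$, there are $s,s'\in(0,1]$ such that $\tilde E:=\Pi_{s'}\Pi_sE$ satisfies
\[|(\partial\tilde E+S)\setminus(K+S')|\le\eta|K+B_1|+C_\eta\Hn(\partial^*E\setminus K).\]
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_N$ be the components of $V$. Let $c_n>0$ be such that $|B_1\setminus B_1(y)|\le\frac14|B_1|$ for $|y|\le c_n$. Fix $L\in\N$. Using finite nets, choose $1=s_0>\dots>s_L>0$ and compact connected sets $S_i\subset V_i$ such that
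\begin{equation}\label{net}
\text{for $l<L$ and $z_0\in\overline V_i$ there is $z$ with $|z-z_0|\le c_ns_l$ and }B_{s_{l+1}}(z)\subset S_i .
\end{equation}
Take $s\le1$ with $S':=\bigcup_iS_i+\overline B_s\subset V$. Put $E_1:=\Pi_sE$ and $Y:=\partial E_1\setminus(K+B_s)$. For $y\in Y$, the relative isoperimetric inequality gives $\Hn(B_s(y)\cap\partial^*E\setminus K)\ge cs^{n-1}$. By a covering argument,
\begin{equation}\label{Y}
|Y+B_{R+1}|\le C_s\Hn(\partial^*E\setminus K),\qquad|\partial E_1+B_{R+1}|\le C|K+B_1|+|Y+B_{R+1}|.
\end{equation}

The open sets $O_i^+:=\{x:x-S_i\subset E_1\}$ and $O_i^-:=\{x:(x-S_i)\cap\overline E_1=\emptyset\}$ are disjoint. Since $S_i$ is connected, the complement of their union is $\partial E_1+S_i$. Hence each of these $2N$ sets $O$ satisfies $(O+B_1)\setminus O\subset\partial E_1+B_{R+1}$. So for some $l<L$,
\[\sum_O|(O+B_{s_l})\setminus(O+B_{s_{l+1}})|\le\frac{2N}L|\partial E_1+B_{R+1}|.\]
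Let $X$ be the set of points $x$ such that, for some $O$, we have $x\in O$ and $|B_{s_l}(x)\setminus(O+B_{s_{l+1}})|\ge\frac14|B_{s_l}|$. By Fubini's theorem, $|X|\le\frac{8N}L|\partial E_1+B_{R+1}|$.

Take $s':=s_l$. Let $x\in O_i^+\setminus X$ and $z_0\in\overline V_i$, and take $z$ as in \eqref{net}. Then $(O_i^++B_{s_{l+1}})-z\subset E_1$. So $E_1$ fills more than three quarters of $B_{s_l}(x-z)$, and hence more than half of $B_{s_l}(x-z_0)$. Therefore $x-z_0\notin\partial\tilde E$. The same holds for $x\in O_i^-\setminus X$, by considering the complement of $E_1$. As $S=\bigcup_i\overline V_i$, we conclude that
\[\partial\tilde E+S\subset X\cup\bigcup_i(\partial E_1+S_i)\subset X\cup(K+S')\cup(Y+B_R).\]
The lemma follows from \eqref{Y} if $L$ is large, depending only on $n,R,N,\eta$.
\end{proof}

\begin{proposition}[Surface contribution]\label{prop:lbsurf}
Under $(f3)$ and $(\rho)$, $g(x,\zeta,\nu)\ge\varphi''(x,\nu)$ for $\zeta\ne0$.
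\end{proposition}

\begin{proof}
Choose $r_j$ and $k_j$ so that also $\s_{k_j}(0,\nu,\lambda^2r_j)/(\lambda^2r_j)^{n-1}\to\varphi''(0,\nu)$. Write $\delta=\delta_j$ and $h_j:=r_j^{1-p}|e(u_j)|^p$. Let $\Theta_j(y)$ be the second argument of $f_{k_j}$ in $F_{k_j}(\tilde u_j)$ at the point $r_jy$. Then $\Theta_j\ge c\,\delta\,h_j*\rho_\delta$, and \eqref{start} reads
\begin{equation}\label{rescaled}
\limsup_j\frac1\delta\int_{Q_{\lambda^3}}\hat f_j(y,\Theta_j)\dd y\le\mu+C\eta,\qquad\sum_{q\in\cQ(\delta),\ q\cap Q_{\lambda^2}\ne\emptyset}\Big(\delta^{n-1}\wedge\int_qh_j\Big)\le C .
\end{equation}

\step{1: the crack}
Let $S'$ be as in Lemma \ref{lem:geo}. Choose $\sigma$, the reciprocal of an integer, with $S'+\overline B_{\sqrt n\sigma}\subset V$. Let $T\ge1$, to be fixed below. Call a cube $q\in\cQ(\sigma\delta)$ meeting $Q_\lambda$ \emph{broken} if $\int_qh_j\ge T\delta^{n-1}$, and let $K_j$ be the union of the closures of the broken cubes. By \eqref{rescaled}, the broken cubes lie in at most $C\delta^{1-n}$ cubes of $\cQ(\delta)$, and
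\begin{equation}\label{Kj}
|K_j+B_{(R+1)\delta}|\le C\delta,\qquad\Hn(\partial K_j)\le C\sigma^{-1},\qquad\int_{Q_\lambda\setminus K_j}h_j\le C\sigma^{-n}T .
\end{equation}
Here $C$ is independent of $\sigma$ and $T$.

Let $Z:=\{z\in V:\rho(z)<T^{-1/2}\}$. By $(\rho)$, $|Z|\to0$ as $T\to\infty$. For a broken cube $q$, the set of $y$ with $\int_{q\cap(y-\delta Z)}h_j\ge\frac12\int_qh_j$ has measure at most $2\delta^n|Z|$, by Fubini's theorem. Every other $y\in\overline q+\delta S'$ satisfies $y-q\subset\delta V$, and hence $\Theta_j(y)\ge c\sqrt T$. There are at most $C\sigma^{-n}\delta^{1-n}$ broken cubes. By $(f3)$ we can thus fix $T$, independently of $j$, so that
\begin{equation}\label{saturate}
\hat f_j(y,\Theta_j(y))\ge\hat\beta_j(y)-\eta\quad\text{on }K_j+\delta S',\text{ up to a set of measure at most }\eta\delta .
\end{equation}

\step{2: a separating set}
The functions $u_j\chi_{Q_\lambda\setminus K_j}\in GSBD^p(Q_\lambda)$ jump only on $\partial K_j$. By \eqref{Kj} and $r_j^{p-1}\to0$, their symmetrised gradients tend to $0$ in $L^p$. Corollary \ref{cor:sep} gives sets $E_j$ with
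\[\Hn\big((Q_\lambda\cap\partial^*E_j)\setminus K_j\big)\to0,\qquad|(E_j\triangle H)\cap Q_\lambda\setminus Q_1|\to0 .\]
By Fubini's theorem there are $t_j\in(1,\lambda)$ such that the traces of $\chi_{E_j}-\chi_H$ on $\partial Q_{t_j}$ tend to $0$ in $L^1$. Replace $E_j$ by $(E_j\cap Q_{t_j})\cup(H\cap Q_4\setminus Q_{t_j})$. Then
\[\Hn(\partial^*E_j\setminus K_j')\to0,\qquad\text{where }K_j':=K_j\cup\big(\partial(H\cap Q_4)\setminus Q_1\big).\]

\step{3: the competitor}
Apply Lemma \ref{lem:geo} to $E_j/\delta$ and $K_j'/\delta$, and scale back. Since $|K'_j+B_\delta|\le C\delta$, we obtain open sets $\tilde E_j$ with
\[|(\partial\tilde E_j+\delta S)\setminus(K_j'+\delta S')|\le C\eta\delta+o(\delta).\]
For large $j$, $\tilde E_j$ coincides with $H$ in $Q_3\setminus Q_{\lambda^2}$. After redefining it as $H$ outside $Q_3$, the set $r_j\tilde E_j$ is admissible for $\s_{k_j}(0,\nu,\lambda^2r_j)$.

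The set $(\partial\tilde E_j\cap\overline Q_{\lambda^2})+\delta S$ lies in $Q_{\lambda^3}$, and $(K_j'\setminus K_j)+\delta S'$ meets $Q_{\lambda^3}$ in measure at most $C\eta\delta+o(\delta)$. Hence, by \eqref{Kj} and \eqref{saturate},
\[
\frac{\s_{k_j}(0,\nu,\lambda^2r_j)}{r_j^{n-1}}\le\frac1\delta\int_{K_j+\delta S'}\hat\beta_j+C\eta+o(1)\le\frac1\delta\int_{Q_{\lambda^3}}\hat f_j(y,\Theta_j)+C\eta+o(1).
\]
By \eqref{rescaled}, $\varphi''(0,\nu)\le g(0,\zeta,\nu)+C\eta$. Let $\eta\to0$.
\end{proof}

\section{Upper bound}\label{sec:ub}

\begin{proposition}\label{prop:ub}
Let $\rho$ be any kernel. Under $(f2)$, $W\le W'$. Under $(f3)$, $g(x,\zeta,\nu)\le\varphi'(x,\nu)$.
\end{proposition}

\begin{proof}
Fix a small $r$. Along a subsequence realising $\liminf_k\m_k(0,M,r)$, take almost minimisers $v_k$ and extend them by $u_M$. They are bounded in $W^{1,p}(U;\R^n)$ by Korn's inequality. Along a further subsequence, the functions $w_k$ of Lemma \ref{lem:FMP} converge in measure to some $v\in W^{1,p}(U;\R^n)$ which equals $u_M$ outside $Q_r$. The proof of \eqref{linear} applies equally with $r_j\equiv r$, and gives
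\[\m_F(u_M,Q_{\lambda r})\le F(v,Q_{\lambda r})\le\liminf_kF_k(w_k,Q_{\lambda r})\le\liminf_k\m_k(0,M,r)+C\eta r^n .\]
Divide by $(\lambda r)^n$, let $r\to0$, and then let $\eta\to0$.

For the second claim, take almost minimisers $E_k$ along a subsequence realising $\liminf_k\s_k(0,\nu,r)$, and put $K_k:=\partial E_k\cap\overline{Q^\nu_r(0)}$. The set $K_k+\e_kS$ is compact, so there is $\sigma_k\in(0,\e_k)$ with
\[|(K_k+\overline B_{\sigma_k}+\e_kS)\setminus(K_k+\e_kS)|\le\e_k^2.\]
Let $u_k$ be a mollification of $\zeta\chi_{E_k}$ at scale $\sigma_k$. Since $W_k(\cdot,0)=0$, the integrand of $F_k(u_k)$ vanishes outside $\partial E_k+\overline B_{\sigma_k}+\e_kS$. By monotonicity it never exceeds $\beta_k$. As $\partial E_k\setminus K_k\subset\partial H_{0,\nu}\setminus Q_r^\nu(0)$, we obtain $F_k(u_k)\le C$ and
\[F_k(u_k,Q^\nu_{\lambda r}(0))\le\s_k(0,\nu,r)+C\eta r^{n-1}+o(1).\]
We have $|u_k|\le|\zeta|$. So by Theorem \ref{thm:main}$(i)$ a subsequence converges in measure to some $v\in GSBD^p(U)$, which equals $\zeta\chi_{H_{0,\nu}}$ outside $Q_r^\nu(0)$. We conclude as before.
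\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(iii)$ and $(iv)$]
Since $W'\le W''$ and $\varphi'\le\varphi''$, it suffices to combine Propositions \ref{prop:lbbulk}, \ref{prop:lbsurf} and \ref{prop:ub}.
\end{proof}

\section{Stochastic homogenisation}\label{sec:stoch}

Let $(\tau_z)_{z\in\Z^n}$ be a group of measure preserving maps of a complete probability space $(\Omega,\mathcal T,P)$. Let $W(\omega,x,M)$ and $f(\omega,x,t)$ be jointly measurable and stationary, that is, replacing $x$ by $x+z$ amounts to replacing $\omega$ by $\tau_z\omega$. For every $\omega$ we assume that $W(\omega,\cdot,\cdot)\in\mathcal W$, and that $f(\omega,\cdot,\cdot)$ is nondecreasing in $t$ and satisfies $(f1)$--$(f3)$ with limits $\alpha(\omega,x)$ and $\beta(\omega,x)$. The constants $c_1,\dots,c_4$ are deterministic. Let $F_k(\omega)$ be the functional associated with $W(\omega,x/\e_k,M)$ and $f(\omega,x/\e_k,t)$.

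\begin{theorem}\label{thm:stoch}
Assume $(\rho)$. Almost surely, for all $x,M,\nu,r$ the limits
\[W_{\rm hom}(\omega,M):=\lim_k\frac{\m_k(x,M,r)}{r^n},\qquad\varphi_{\rm hom}(\omega,\nu):=\lim_k\frac{\s_k(x,\nu,r)}{r^{n-1}}\]
exist and do not depend on $x$, $r$ or $(\e_k)$. Moreover, the whole sequence $F_k(\omega)$ $\Gamma$-converges to the functional with domain $GSBD^p(U)$ given by
\[\int_UW_{\rm hom}(\omega,e(u))\dd x+\int_{J_u}\varphi_{\rm hom}(\omega,\nu_u)\dd\Hn.\]
If $(\tau_z)$ is ergodic, both densities are deterministic.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} and the Urysohn property, it suffices to prove the assertions on the two limits. For $W_{\rm hom}$ they are contained in \cite[Section 7]{MS}, applied to the stationary integrand $W(\omega,y,M)\int\alpha(\omega,y+z)\rho(z)\dd z$.

For $\varphi_{\rm hom}$ we follow the scheme of \cite{CDSZ}. Given an open box $T$ and an open half-space $H$, let $\s(\omega,T,H)$ be the infimum of $\int_{(\partial E\cap\overline T)+S}\beta(\omega,\cdot)$ over Borel sets $E$ equal to $H$ outside $T$. For an orthogonal matrix $O$ put $\s(\omega,y,O,t):=\s(\omega,y+OQ_t(0),H_{y,Oe_n})$. By scaling, we must show that $t^{1-n}\s(\omega,tx,O,t)$ has a limit as $t\to\infty$ which is independent of $x$.

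\step{1: measurability}
Inside $T$, replace $E$ by the union of the cubes of $\cQ(2^{-i})$ which meet $E$. The new boundary lies within distance $C2^{-i}$ of $\partial E$. By compactness of $S$ and $\overline T$, the upper limit of the new costs as $i\to\infty$ is at most the cost of $E$. So the infimum may be taken over a countable family independent of $\omega$, and it is measurable.

\step{2: comparison of cubes}
There is $c=c(n)$ such that, for small $\eta$,
\begin{equation}\label{cubes}
\s(\omega,y',O',t')\le\s(\omega,y,O,t)+C\eta t^{n-1}
\end{equation}
whenever $|y-y'|\le\eta t$, $|O-O'|\le\eta$, $\eta t\ge1$ and $1+c\eta\le t'/t\le1+2c\eta$. Indeed, the cube of side $t'$ then contains the cube of side $t$, and we extend a competitor in the latter by $H_{y',O'e_n}$. The added boundary lies in $2n+1$ hyperplanes, within distance $C\eta t$ of the $(n-2)$-dimensional set where $\partial H_{y,Oe_n}$ meets the boundary of the smaller cube.

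\step{3: rational $O$ and $x=0$}
Let $l\in\N$ be such that $lO$ has integer entries, and let $H:=H_{0,Oe_n}$. For a half-open box $I\subset\R^{n-1}$ with integer vertices and longest side $2c_I$, put
\[T(I):=lO\big(\operatorname{int}I\times(-c_I,c_I)\big),\qquad\mu(\omega,I):=\s(\omega,T(I),H).\]
Then $0\le\mu(\omega,I)\le C_l\mathcal L^{n-1}(I)$, and $\mu$ is covariant under $(\tau_{lO(z,0)})_{z\in\Z^{n-1}}$. Suppose that $I$ is partitioned into boxes $I_i$ with competitors $E_i$. Let $E$ equal $E_i$ in $T(I_i)$ and $H$ elsewhere. Then $\partial E\cap\overline{T(I)}\subset\bigcup_i(\partial E_i\cap\overline{T(I_i)})$, so $\mu$ is subadditive.

By the subadditive ergodic theorem \cite{AK}, $t^{1-n}\s(\omega,0,O,t)$ converges almost surely along $t\in2l\N$ to some $\varphi(\omega,O)$. By \eqref{cubes} it converges along all $t\to\infty$, and $\varphi(\tau_z\omega,O)=\varphi(\omega,O)$ for all $z\in\Z^n$. In the ergodic case $\varphi(\cdot,O)$ is thus constant.

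\step{4: general $x$ and $O$}
For rational $O$ and $\eta$, let $\Omega_m$ be the event that $|t^{1-n}\s(\omega,0,O,t)-\varphi(\omega,O)|\le\eta$ for all integers $t\ge m$. These events increase to an event of probability one. By the ergodic theorem, almost surely and for every cube $Q$ with rational vertices, the proportion of $z\in tQ\cap\Z^n$ with $\tau_z\omega\in\Omega_m$ converges as $t\to\infty$. The limit is the conditional probability of $\Omega_m$ given the invariant sets, which is positive for $m=m(\omega)$ large.

Hence, for every $x$ and all large $t$, there is $z\in\Z^n$ with $|z-tx|\le\eta t/2$ and $\tau_z\omega\in\Omega_m$. Use \eqref{cubes} in both directions, with cubes of integer side centred at $z$. This gives $|t^{1-n}\s(\omega,tx,O,t)-\varphi(\omega,O)|\le C\eta$ for large $t$, which proves the claim for rational $O$. Rational orthogonal matrices are dense in the orthogonal group, so \eqref{cubes} extends it to every $O$.
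\end{proof}

\appendix
\section{A remark on the assumption on the kernel}

When $(\rho)$ fails, parts $(i)$--$(iii)$ of Theorem \ref{thm:main} and the bound $g\le\varphi'$ remain valid, but we do not identify $g$ beyond \eqref{abstract}. We show here that $g$ is then determined neither by $S$ nor by $\{\rho>0\}$.

\begin{proposition}\label{prop:example}
Let $U=Q_1(0)$, $f_k(x,t)=t\wedge1$, $W_k(x,M)=|\frac12(M+M^T)|^p$ and $u=e_1\chi_{\{x_1>0\}}$. There are two bounded lower semicontinuous kernels with the same positivity set such that $F''(u,U)<\frac1{8n}$ for the first and $F'(u,U)\ge\frac1{8n}$ for the second.
\end{proposition}

\begin{proof}
For $m\ge1$ let $\theta_m:=2^{-m}/(16n)$ and $I_m:=\{t\in(0,1):N_mt^2\in(0,\theta_m)+\Z\}$. If $N_m$ is large, then
\begin{equation}\label{fourier}
\sup_{\xi\in\R}\Big|\int_0^1(\chi_{I_m}(t)-\theta_m)e^{-i\xi t}\dd t\Big|\le\theta_m2^{-m^2}.
\end{equation}
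To see this, approximate $\psi:=\chi_{(0,\theta_m)+\Z}-\theta_m$ in $L^1(0,1)$ by a trigonometric polynomial $\tilde\psi$ with mean zero. As $N\to\infty$, $\int_0^1|\psi-\tilde\psi|(Nt^2)\dd t\to\int_0^1|\psi-\tilde\psi|$. By van der Corput's lemma, $\int_0^1\tilde\psi(Nt^2)e^{-i\xi t}\dd t\to0$ uniformly in $\xi$.

Let $I:=\bigcup_mI_m$ and $V:=I\times(0,1)^{n-1}$. By \eqref{fourier} with $\xi=0$, $\mathcal L^1(I)<\frac1{8n}$.

\step{1: $\rho=c\dist(\cdot,\R^n\setminus V)^p$}
Let $u_k:=e_1(0\vee\frac{x_1}{\sigma}\wedge1)$. If $x_1\notin\e_kI$ and $0<y_1<\sigma$, then $\rho_k(x-y)\le C_k\sigma^p$. Hence $F_k(u_k)\le\mathcal L^1(I)+C_k\sigma$. Choosing $\sigma=\sigma_k$ small gives $F''(u,U)\le\mathcal L^1(I)$.

\step{2: $\rho=\chi_V/|V|$}
For a grid cube $q$ of side $r$, let $q^+:=q+(r,\dots,r)$. First take $q\in\cQ(\frac12)$, so that $q^+-q\subset(0,1)^n$. Let $Z\subset q^+$ have $|Z|\ge|q|/2$, and put $w(y):=|Z\cap(y+V)|$. Then $w\ge w_m$, where $w_m$ is defined with $I_m$ in place of $I$. By \eqref{fourier} and Plancherel's theorem, $\|w_m-\theta_m|Z|\|_{L^2(q)}\le\theta_m2^{-m^2}$. Thus $|q\cap\{w<\theta_m|q|/4\}|\le C4^{-m^2}$. So every negative power of $w$ is integrable on $q$, uniformly in $Z$. Fix $s\in(1,p)$. For $h\ge0$, Young's inequality gives
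\begin{equation}\label{young}
\int_qh^s\le\int_qh^pw+\int_qw^{-s/(p-s)}\le\int_Zh^p*\rho+C .
\end{equation}

Now let $u_k\to u$ in measure with bounded energy. For $q\in\cQ(\e_k/2)$ with $q\cup q^+\subset U$, let $Z$ be the subset of $q^+$ where the argument of $f_k$ is less than $1$. If $|Z|\ge|q|/2$, then \eqref{young}, rescaled, gives $\int_q|e(u_k)|^s\le F_k(u_k,q^+)+C|q|$. Otherwise
\[F_k(u_k,q^+)\ge\frac{|q|}{2\e_k}=\frac{\Hn(\partial q)}{8n}.\]
Set $u_k$ equal to zero on the cubes of the second kind, whose total volume tends to zero. Theorem \ref{thm:CC} with exponent $s$, applied on open sets $A\subset\subset U$, yields $1=\Hn(J_u)\le8n\liminf_kF_k(u_k)$.
\end{proof}

\end{document}
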